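# Entropy of Correlated Multiplex Ensembles: The Poisson Regime and Quadratic Nonequivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplexes with given multidegree sequence are a basic null model for networks whose layers overlap. For sparse multiplexes, Bianconi expressed the gap between the canonical and microcanonical entropies as a sum of Poisson terms. Here we prove this expression with an error of the order of the largest degree plus $\log N$, where $N$ is the number of nodes. Our hypothesis admits scale-free multiplexes of any exponent $\gamma>2$ without structural cutoff, and degrees proportional to $N$. We then show that, without this hypothesis, the largest possible gap is of order $N^2$, although for uncorrelated layers it is always nearly linear. In fact, there are two-layer multidegree sequences with a single realization and with canonical entropy of order $N^2$. The quadratic gap also occurs with finite Lagrange multipliers, which disproves the general covariance formula for ensemble nonequivalence even for linear local constraints. Finally, we show that approximating the Gibbs entropy of a given multiplex within a small multiple of $N^2$ is NP-hard.

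## I. Introduction

In a multiplex the same nodes interact in several layers, and a link in one layer is often accompanied by a link in another. To build null models that retain this overlap, Bianconi [1] introduced multilinks and multidegrees, together with the ensembles that fix the multidegrees exactly or on average. The central quantity is the gap $N\Omega=S-N\Sigma$ between the Shannon entropy $S$ of the canonical ensemble and the Gibbs entropy $N\Sigma$ of the microcanonical one. In Ref. [1] this gap is given as a sum of Poisson terms, from which the nonequivalence of the two ensembles follows. The formula is stated for sparse multiplexes, with a reference to single-layer derivations [2] and without an error term.

Much has been learned since then about single layers and uncorrelated layers. The Poisson formula was established at leading order for degrees $o(\sqrt N)$ [3,4]. Squartini and Garlaschelli [5] proposed that in general the gap is asymptotic to $\frac12\log\det(2\pi Q)$, where $Q$ is the canonical covariance matrix of the constraints. This was confirmed for several classes of degree sequences in Ref. [6]. Asymptotic counts are available for dense tame [7], nearly regular [8] and certain heavy-tailed [9] degree sequences. Recently Mehrdad [10] proved bounds that give $N\Omega=O(N\log^2N)$ for every graphical degree sequence.

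Less is known about correlated layers. The corresponding edge-coloured graphs have been counted for bounded degrees [11], for regular degrees in several ranges [12], and in connection with Latin rectangles [13]. Deciding whether a realization exists is NP-hard already for grids with three colours [14]. The multidegrees of an observed multiplex, however, always have a realization. A gap comparable to $S$ has been found when each constraint involves finitely many variables [15], and a gap of order $N^2$ for nonlinear constraints such as triangle counts [16].

In this paper we prove the Poisson formula for correlated multiplexes far beyond the sparse regime. We also determine the largest possible order of the gap, which separates correlated from uncorrelated ensembles.

The first proof uses switchings [17], a condition on the largest degrees of the kind used by Gao and Ohapkin [18], and the idea of Liebenau and Wormald [8] of solving recursions for ratios of counts by contraction. The second proof encodes linear systems in multidegrees. It is in the spirit of the universality theorem of De Loera and Onn [19], with the added restriction that every pair of nodes carries exactly one multilink. Its certificates resemble those for additive sets in discrete tomography [20].

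Section II defines the ensembles and states the results. Section III proves the Poisson formula, Section IV constructs the ensembles with a quadratic gap, and Section V concludes.

## II. Multiplex ensembles with given multidegree sequence

### A. Multilinks and entropies

In a multiplex with $N$ labelled nodes and $M$ layers, each pair of nodes carries a multilink $\vec m\in\{0,1\}^M$, which lists the layers where the pair is linked. We number the multilinks $c=0,1,\dots,2^M-1$ and call them *colours*. Colour $0$ is the empty multilink. Colours $1$ and $2$ denote a link only in layer 1 and only in layer 2, respectively.

The multidegree $k_i^c$ is the number of pairs of colour $c$ at node $i$. The sequence $k=(k_i^c)_{c\ne0}$ determines the $k_i^0$. A *realization* of $k$ is a multiplex with these multidegrees, and $k$ is *graphical* if it has one. If $Z_M$ is the number of realizations, then $N\Sigma=\log Z_M$.

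A *fractional realization* assigns to each pair a probability vector $(p_{ij}^c)_c$ such that $\sum_{j\ne i}p_{ij}^c=k_i^c$. In the canonical ensemble the pairs are independent, and

$$
S=\max_p\Big[-\sum_{i<j}\sum_c p_{ij}^c\log p_{ij}^c\Big],\qquad N\Omega=S-N\Sigma, \tag{1}
$$

where the maximum is over fractional realizations. For $c\neq 0$ we write $s^c=\sum_i k_i^c$, and we call $c$ *present* if $s^c>0$. We denote by $q\le 2^M-1$ the number of present colours, and by $\Delta=\max_i\sum_{c\ne0}k_i^c$ the largest degree of the aggregated network. Finally, $\pi_y(x)=y^xe^{-y}/x!$, with $\pi_0(0)=1$.

### B. Results

**Theorem 1.** There are absolute constants $\epsilon,\kappa>0$ with the following property. Let $k$ be graphical, and suppose that

$$
\sum_{i\in U}k_i^c\le\epsilon s^c\quad\text{for all }c\ne0\text{ and all sets }U\text{ of at most }\Delta\text{ nodes}. \tag{2}
$$

Then

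$$
\Big|N\Omega+\sum_{c\ne0}\sum_{i}\log\pi_{k_i^c}(k_i^c)\Big|\le\kappa\, q\,(\Delta+\log N). \tag{3}
$$

For fixed $M$ and under Eq. (2), the formula of Ref. [1] therefore gives $\Omega$ up to $o(1)$ whenever $\Delta=o(N)$. Two examples show its range.

*Scale-free multiplexes.* Suppose that each present colour has $s^c$ of order $N$, and that its $i$-th largest multidegree is $O((N/i)^{1/(\gamma-1)})$ with $\gamma>2$. The left side of Eq. (2) is then $O(N(\Delta/N)^{(\gamma-2)/(\gamma-1)})=o(N)$. The theorem applies with error $O(N^{1/(\gamma-1)})$, whatever the correlations between the multidegrees of a node.

*Homogeneous multiplexes.* If the multidegrees of each colour are within a constant factor of one another, Eq. (2) allows $\Delta$ up to a small multiple of $N$. Different colours may have entirely different densities.

The term $\Delta$ in Eq. (3) cannot be reduced. For $1\le d\le N/2$ and $dN$ even, the number of $d$-regular graphs is, up to a bounded factor, $[\lambda^\lambda(1-\lambda)^{1-\lambda}]^{\binom N2}\binom{N-1}{d}^N$ with $\lambda=d/(N-1)$ [8]. By Stirling's formula, the expression inside the modulus in Eq. (3) then equals $\frac N2\log(1-\lambda)+O(1)$, which is of order $d$ for large $d$.

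Without Eq. (2) the situation changes completely.

**Theorem 2.** There is an absolute constant $a>0$ such that the following hold for every fixed $M\ge2$ and all large $N$.

(a) Some graphical multidegree sequence has $N\Sigma=0$ and $S\ge aN^2$.

(b) Some graphical multidegree sequence has finite Lagrange multipliers, a nonsingular covariance matrix $Q$, and entropies $N\Sigma=O(\log^2N)$ and $S\ge aN^2$.

Since $S\le M\binom N2\log2$, the largest gap is of order exactly $N^2$.

Part (b) contradicts the covariance formula as formulated in Formula 1.1 of Ref. [6]. That statement predicts $N\Omega\sim\frac12\log\det(2\pi Q)$ for linearly independent constraints whose number is $o(N\Omega)$. Here there are $O(N)$ constraints, and Hadamard's inequality bounds $\log\det(2\pi Q)$ above by $O(N\log N)$.

The last result shows that, unless $\mathrm P=\mathrm{NP}$, no formula computable in polynomial time can replace it.

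**Theorem 3.** There is an absolute constant $a'>0$ such that, given a two-layer multiplex, it is NP-hard to distinguish whether its multidegree sequence has $N\Sigma=0$ or $N\Sigma\ge a'N^2$.

## III. The Poisson regime

We prove Theorem 1 by removing multilinks one at a time and comparing the changes of the two entropies. With sums and products over $c\ne0$, define

$$
T(k)=S(k)+\sum_{i,c}(k_i^c\log k_i^c-k_i^c),\qquad Y(k)=Z_M(k)\prod_{i,c}k_i^c!.
$$

The expression inside the modulus in Eq. (3) is $E(k)=T(k)-\log Y(k)$, and $E(0)=0$.

Throughout this section $\Delta$ keeps its initial value. A nonnegative real sequence is *admissible* if its aggregated degrees are at most $\Delta$ and it satisfies Eq. (2) with $2\epsilon$ in place of $\epsilon$. The admissible sequences form a convex set. For a nonzero admissible integer sequence we put $\eta=\max k_i^c/s^c$, the maximum being over nodes and present colours. Thus $1/s^c\le\eta\le2\epsilon$.

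We write $e_i^c$ for the unit vectors. Implied constants are absolute, and they do not depend on $\epsilon$ until we fix it in Sec. III D.

### A. The Lagrange multipliers

Let $k$ be admissible. Given numbers $u_i^c\in[\frac12,1]$ for the present colours, set

$$
X^c=\Big(\sum_l \frac{k_l^c}{u_l^c}\Big)^{1/2},\qquad X_i^c=X^cu_i^c,\qquad x_i^c=\frac{k_i^c}{X_i^c}, \tag{4}
$$

so that $\sum_lx_l^c=X^c$. Put $g_{ii}=1$, and for $l\ne i$ define $g_{il}$ by $g_{il}/(1-g_{il})=\sum_cx_i^cx_l^c$. Then

$$
\sum_lg_{il}\le1+\sum_cx_i^cX^c\le3\Delta,\qquad \frac{x_l^c}{X^c}\le\frac{2k_l^c}{s^c}.
$$

Since $0\le g_{il}\le1$, admissibility gives

$$
\sum_l\frac{x_l^c}{X^c}\,g_{il}\le12\epsilon. \tag{5}
$$

For small $\epsilon$, the continuous map $u_i^c\mapsto1-\sum_l(x_l^c/X^c)g_{il}$ therefore sends the cube into itself. By Brouwer's theorem it has a fixed point, which we use from now on. It satisfies

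$$
X_i^c=\sum_lx_l^c(1-g_{il})=\sqrt{s^c}\,[1+O(\epsilon)]. \tag{6}
$$

The probabilities $p_{il}^0=1-g_{il}$ and $p_{il}^c=x_i^cx_l^cp_{il}^0$ have the exponential form and satisfy the constraints. They are thus the canonical probabilities, with Lagrange multipliers $-\log x_i^c$. The function $S$ is continuous, and its derivatives are the multipliers. Hence, where $k_i^c>0$,

$$
\partial T/\partial k_i^c=\log X_i^c. \tag{7}
$$

### B. A perturbation estimate

Fix an admissible integer sequence $k$, with its quantities $X,x,u,g,\eta$.

**Lemma 1.** Let $n\ge1$, $n\eta=O(\epsilon)$ and $0\le\delta\le1$. Let $k'\ge0$ differ from $k$ in $O(n)$ entries, with $\|k'-k\|_1=O(n)$. Fix $i$ and $c$. Suppose that the weights $w_l$ sum to one and are proportional to $(k_l'^c/X_l^c)e^{O(\delta)}$. Suppose also that the numbers $g'_l\in[0,1]$ satisfy

$$
\frac{g'_l}{1-g'_l}=e^{O(\delta)}\sum_b\frac{k_i'^bk_l'^b}{X_i^bX_l^b}+O(n\eta) \tag{8}
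$$

for all but $O(n)$ nodes $l$, where $b$ runs over the present colours. Then

$$
\sum_lw_l(1-g'_l)=u_i^c+O(\epsilon\delta+n\eta).
$$

*Proof.* By Eq. (6), $\sum_lk_l'^c/X_l^c=X^c[1+O(n\eta)]$. Call $l$ exceptional if $l=i$, if Eq. (8) fails, or if $k'$ and $k$ differ at $l$. The exceptional nodes have total weight $O(n\eta)$ under both $w_l$ and $x_l^c/X^c$.

For any other node, $w_l=(x_l^c/X^c)[1+O(\delta+n\eta)]$. Moreover $k_l^b/(X_i^bX_l^b)=O(\eta)$, so the sum in Eq. (8) equals $\sum_bx_i^bx_l^b+O(n\eta)$. It follows that $g'_l=g_{il}[1+O(\delta)]+O(n\eta)$. By Eq. (5), $\sum_lw_lg'_l=1-u_i^c+O(\epsilon\delta+n\eta)$. ∎

As a first application, suppose that $k-e_i^c-e_j^c$ is admissible, and let $k'$ lie on the segment joining it to $k$. Mark the canonical quantities of $k'$ by primes. Let $\delta=\max_{l,b}|\log(X_l'^b/X_l^b)|$, which is at most $1$ by Eq. (6).

Lemma 1 gives $u'=u+O(\epsilon\delta+\eta)$ in every entry. Equation (4) then gives $\delta=O(\epsilon\delta+\eta)$, so $\delta=O(\eta)$ for small $\epsilon$. Integrating Eq. (7), we obtain

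$$
T(k)-T(k-e_i^c-e_j^c)=\log(X_i^cX_j^c)+O(\eta). \tag{9}
$$

### C. A first estimate of the microcanonical ratios

Assume now that $k$ is also graphical. A *state* $(k',F)$ consists of a nonnegative integer sequence $k'$ on the present colours, with an even sum in each colour, and a set $F$ of forbidden pairs. Its *distance* is $\|k'-k\|_1+|F|$.

Give node $i$ a set of $k_i'^c$ labelled stubs of colour $c$. Let $Y(k',F)$ count the pairings of stubs of equal colour that create no loop, join no pair of nodes twice, and join no pair in $F$. Then $Y(k,\emptyset)=Y(k)$. For $l\neq i$ and $il\notin F$, distinguishing the colour of the pair $il$ gives

$$
Y(k',F)=Y(k',F+il)+\sum_bk_i'^bk_l'^b\,Y(k'-e_i^b-e_l^b,F+il). \tag{10}
$$

We claim that for states at distance $n=O(\epsilon/\eta)$, and for all $i,j$ (possibly equal),

$$
Y(k'+e_i^c+e_j^c,F)=s^c[1+O(\epsilon)]\,Y(k',F). \tag{11}
$$

In a pairing, call a node *blocked* for $v$ if it equals $v$, is joined to $v$, or forms a forbidden pair with $v$. At most $\Delta+n+O(1)$ nodes are blocked for $v$, and they carry $O(\epsilon s^c)$ stubs of colour $c$. The total number of stubs of colour $c$ is $s^c[1+O(\epsilon)]$.

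For the lower bound, take a pairing of $k'$. Choose an oriented link of colour $c$ with neither end blocked for $i$ or $j$. Cut it, and join its two stubs to the new stubs at $i$ and $j$. There are $s^c[1+O(\epsilon)]$ choices, and the result determines both the original pairing and the choice.

For the upper bound, at most $Y(k',F)$ pairings join the two new stubs to each other. In any other pairing, delete the new stubs, which frees two stubs at nodes $v,v'$. Cut an oriented link of colour $c$ with neither end blocked for $v$ or $v'$, and join its stubs to the freed ones. Again there are $s^c[1+O(\epsilon)]$ choices. The operation is reversed by naming the two freed stubs, which can be done in at most $(s^c)^2[1+O(\epsilon)]$ ways. Since $1\le2\epsilon s^c$, this proves Eq. (11).

All these counts are positive. Indeed $Y(k,\emptyset)>0$, Eq. (11) lets us change $k'$, and Eqs. (10) and (11) together let us enlarge $F$.

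### D. Removing one multilink

Normalize the counts with the canonical quantities of $k$:

$$
y(k',F)=Y(k',F)\Big/\prod_{i,c}(X_i^c)^{k_i'^c}.
$$

Let $\delta_n$ be the maximum of $|\log[y(k'+e_i^c+e_j^c,F)/y(k',F)]|$ over $i,j,c$ and states at distance at most $n$. By Eqs. (6) and (11), $\delta_n\le1$ for $n\le\epsilon/\eta+5$. We show that

$$
\delta_n=O(\beta),\qquad\beta=\epsilon\delta_{n+5}+(n+1)\eta,\qquad\text{for } n\le\epsilon/\eta. \tag{12}
$$

Let $\hat k\ge0$ be an integer sequence with an odd sum in colour $c$ only, and let $\|\hat k-k\|_1+|F|\le n+1$. Distinguishing the partner of a new stub at $i$ gives

$$
Y(\hat k+e_i^c,F)=\sum_{l\ne i,\ il\notin F}\hat k_l^c\,Y(\hat k-e_l^c,F+il).
$$

Terms with $\hat k_l^c=0$ are omitted here and below. In normalized form this reads

$$
y(\hat k+e_i^c,F)=\frac{W}{X_i^c}\sum_lw_l(1-g'_l),\qquad W=\sum_l\frac{\hat k_l^c}{X_l^c}\,y(\hat k-e_l^c,F).
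$$

Here $w_l$ is the $l$-th term of $W$ divided by $W$. We have set $g'_l=1$ if $l=i$ or $il\in F$, and otherwise

$$
1-g'_l=\frac{Y(\hat k-e_l^c,F+il)}{Y(\hat k-e_l^c,F)}.
$$

Each $y(\hat k-e_l^c,F)$ is within a factor $e^{\delta_{n+5}}$ of $y(\hat k+e_i^c,F)$, so the weights have the form required in Lemma 1. Equation (10), applied to $\hat k-e_l^c$, gives Eq. (8) for the sequence $\hat k$. The missing stub at $l$ changes the sum only by $\hat k_i^c/(X_i^cX_l^c)=O((n+1)\eta)$. Lemma 1 therefore gives

$$
y(\hat k+e_i^c,F)=\frac{W}{X^c}[1+O(\beta)], \tag{13}
$$

where $W$ does not depend on $i$.

Now take a state $(k',F)$ at distance at most $n$. For $k_l'^c>0$, apply Eq. (13) to $\hat k=k'-e_l^c$ at the nodes $j$ and $l$. This shows that

$$
y(k'+e_j^c-e_l^c,F)=y(k',F)[1+O(\beta)],
$$

and the same is trivially true for $l=j$. Consequently, for $\hat k=k'+e_j^c$ we have $W=X^cy(k',F)[1+O(\beta)]$. Inserting this in Eq. (13) proves Eq. (12).

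We now fix $\epsilon$ small enough for all the preceding estimates, and so that Eq. (12) reads $\delta_n\le\frac12\delta_{n+5}+O((n+1)\eta)$. Iterating until $n>\epsilon/\eta$ gives

$$
\delta_2=O\big(\eta+2^{-\epsilon/(5\eta)}\big)=O(\eta).
$$

Compare this with Eq. (9). If $k-e_i^c-e_j^c$ is admissible, then it is graphical and

$$
E(k)-E(k-e_i^c-e_j^c)=O(\eta). \tag{14}
$$

### E. Removing all the multilinks

Let $k$ satisfy Eq. (2), and let $c$ be the present colour with the largest value of $\eta_c=\max_ik_i^c/s^c$. Remove its stubs one by one, always from a node of currently largest multidegree in colour $c$, and group the removals in twos. Stop when $n_*$ stubs remain, where $n_*$ is the least even integer not below $\Delta/(2\epsilon)$.

We check that the sequences along the way are admissible. Truncation at a level $h\ge1$ shrinks larger entries by larger factors. It therefore cannot increase the fraction of stubs carried by any given number of largest entries. As long as some entry exceeds one, the current sequence lies between $\min(k_i^c,h)$ and $\min(k_i^c,h+1)\le2\min(k_i^c,h)$ for some $h\geq1$. It is thus admissible, with $\eta\le2\eta_c$.

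The case $h=1$ also shows that at least $\Delta/\epsilon\ge n_*$ entries are positive. Once all entries are at most one, with $s\ge n_*$ stubs left, the sequence is admissible and $\eta\le\max(\eta_c,1/s)$. By Eq. (14), the total change of $E$ is

$$
O(\eta_cs^c+\log N)=O(\Delta+\log N).
$$

The last $n_*=O(\Delta)$ stubs form a perfect matching that must avoid the other colours, which form a graph of maximum degree at most $\Delta$. Forbid the pairs of this graph one at a time. At any stage, an allowed matching containing a given pair $ij$ can be switched in at least $n_*-2\Delta-2\ge n_*/2$ ways, replacing $ij,vv'$ by $iv,jv'$. Each result determines the original matching. So each new prohibition removes a fraction at most $2/n_*$ of the matchings.

There are at most $n_*\Delta/2$ prohibitions, and hence $(n_*-1)!!\,e^{O(\Delta)}$ allowed matchings. Deleting the last stubs thus lowers $\log Y$ by $\frac12n_*\log n_*+O(\Delta)$.

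To find the change of $T$, multiply colour $c$ by $t\in(0,1]$, which preserves admissibility. By Eqs. (6) and (7), deleting the colour lowers $T$ by

$$
n_*\int_0^1\big[\tfrac12\log(tn_*)+O(1)\big]dt=\tfrac12n_*\log n_*+O(\Delta).
$$

Removing colour $c$ entirely therefore changes $E$ by $O(\Delta+\log N)$. The remaining colours still satisfy Eq. (2). Repeating the argument $q$ times proves Theorem 1. ∎

## IV. Ensembles with a quadratic gap

### A. Potentials

A *potential* assigns to each node a vector $\xi_i=(\xi_i^c)_c$, indexed by all the colours. The *score* of colour $c$ on the pair $ij$ is $\xi_i^c+\xi_j^c$. A colour of maximal score on a pair is *optimal* there. The *deficit* of a colour is the amount by which it falls short of this maximum.

The total score of a multiplex is $\sum_{i,c}\xi_i^ck_i^c$. Hence all realizations of $k$, fractional ones included, have the same total deficit. In particular, if one realization uses only optimal colours, then all of them do.

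### B. Encoding a linear system in the multidegrees

Consider a system

$$
\sum_vr_{\mu v}z_v=0\ \text{ for all }\mu,\qquad0\le z_v\le n_v^2, \tag{15}
$$

with $r_{\mu v}\in\{0,\pm1\}$ and positive integers $n_v$. Let $m_v\ge1$ be the number of equations containing $z_v$, and let $n_\mu$ be the largest $n_v$ in equation $\mu$.

**Lemma 2.** For every $N\ge12\sum_vm_vn_v+6\sum_\mu n_\mu$ one can construct, in time polynomial in $N$, a multiplex on $N$ nodes that uses only the colours $0,1,2$ and whose multidegree sequence has the following properties.

(i) If $z=0$ is the only integer solution of Eq. (15), then $Z_M=1$.

(ii) If a real solution has $z_v=n_v^2/2$, then $S\ge n_v^2\log2$.

(iii) If an integer solution has $z_v=n_v^2/2$, then $N\Sigma\ge\frac14n_v^2\log2$.

*Proof.* We identify the colours $0,1,2$ with $\mathbb Z_3$.

*1. The groups.* The nodes are divided into row groups and column groups. Each column group has a *direction* $d\in\mathbb Z_3$, and each row group is *attached* to one column group of each direction.

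- For each equation $\mu$ there are six column groups $C_{\mu,\sigma,d}$, with $\sigma=\pm1$ and direction $d$. Each has $n_\mu$ nodes.
- For each variable $v$ and each $i\in\mathbb Z_{6m_v}$ there are a row group $A_{v,i}$ and a column group $B_{v,i}$ of direction $i\bmod3$. Each has $n_v$ nodes.

List the equations containing $z_v$ as $\mu_j$, $j\in\mathbb Z_{m_v}$. Assign to $\mu_j$ the six positions

$$
6j,\quad6j+1,\quad6(j-1)+2,\quad6j+3,\quad6j+4,\quad6j+5.
$$

If position $i$ is assigned to $\mu$, attach $A_{v,i}$ to $B_{v,i-1}$, to $B_{v,i}$, and to

$$
C(v,i)=C_{\mu,\sigma,i+1},\qquad\sigma=(-1)^ir_{\mu v}.
$$

The six positions cover all residues modulo 6. Thus each variable of equation $\mu$ has exactly one row group attached to each $C_{\mu,\sigma,d}$. Any remaining nodes form one extra row group, which is attached to nothing.

*2. The offsets.* We give each column group a real offset $h$ with two properties: the three offsets attached to any row group sum to zero, and distinct groups of the same direction have distinct offsets.

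Choose the $h(C_{\mu,\sigma,d})$ generically, subject to $\sum_dh(C_{\mu,\sigma,d})=0$. Choose each $h(B_{v,0})$ generically, and set

$$
h(B_{v,i})=-h(B_{v,i-1})-h(C(v,i)).
$$

This recursion closes around the cycle because $\sum_i(-1)^ih(C(v,i))=0$. Indeed, the three groups with given $(\mu,\sigma)$ occur once each in this sum, with the same sign.

By genericity, two offsets of the same direction can coincide only for $B_{v,i}$ and $B_{v,i'}$ with $i\equiv i'\pmod 6$. In every other case they depend differently on the free parameters. In this case their difference is, up to sign, $\sum_{l\in I}(-1)^lh(C(v,l))$, where $I$ is a nonempty proper cyclic interval whose length is a multiple of 6.

For this sum to vanish identically, each triple $\{6j,\,6j+4,\,6(j-1)+2\}$ must lie entirely inside or entirely outside $I$. Some triple lies inside, since $I$ contains a multiple of 6. If triple $j$ lies inside, then $6j+2\in I$, because the complement of $I$ is an interval of length at least 6. So triple $j+1$ lies inside as well. Then all triples lie inside, which is impossible.

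The offsets are therefore distinct. Only polynomially many hyperplanes must be avoided, so suitable integer offsets can be found in polynomial time by fixing the free parameters one at a time.

*3. The potential.* For a column group $B$ of direction $d$, put $\xi^d=0$, $\xi^{d+1}=-h(B)$, and $\xi^c=-\Lambda$ for all other colours, with $\Lambda$ large. For a row group attached to groups $B_0,B_1,B_2$ of directions $0,1,2$, choose $\xi$ so that $\xi^{d+1}-\xi^d=h(B_d)$ for all $d\in\mathbb Z_3$. This is possible because these offsets sum to zero. Its other coordinates are zero. The extra row group receives a generic vector.

Between a row group and a column group $B$ of direction $d$, only the colours $d$ and $d+1$ can be optimal. Their scores differ by $h(B_d)-h(B)$, so they tie exactly when the groups are attached.

Finally, take a vector $\zeta$ with distinct coordinates, largest at colour 0 and smallest at colour 1. Add a very large multiple of $\zeta$ to all row potentials, and subtract it from all column potentials. Scores between rows and columns do not change. Colour 0 becomes uniquely optimal between rows, and colour 1 between columns. Each node's potential now has distinct coordinates.

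*4. The multiplex.* We call the set of pairs between two attached groups a *block*. Colour the block between $A_{v,i}$ and its column group of direction $d$ entirely with $d$ if $i$ is even, and with $d+1$ if $i$ is odd. Give every other pair its unique optimal colour. By Sec. IV A, any other realization arises by *flipping* some pairs in the blocks to their second optimal colour.

*5. Proof of (i).* In a realization, let $f_d$ be the number of flips in the block of direction $d$ at $A_{v,i}$. The number of pairs of colour $d$ at this group changes by $(-1)^i(f_{d-1}-f_d)$. Hence $f_0=f_1=f_2$, and we call this number $z_{v,i}$.

At a column group, the numbers $(-1)^iz_{v,i}$ of the attached row groups must sum to zero. At $B_{v,i}$ this says $z_{v,i}=z_{v,i+1}$, so there is a common value $z_v\in[0,n_v^2]$. At $C_{\mu,\sigma,d}$ it says $\sigma\sum_vr_{\mu v}z_v=0$. Thus $z$ is an integer solution of Eq. (15), and $z=0$ means that nothing is flipped.

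*6. Proof of (ii).* Given a real solution, flip each pair in a block at $A_{v,i}$ with probability $z_v$ divided by the size of the block. The expected changes of multidegree are equal within each group, and they sum to zero by the computation in step 5. This is therefore a fractional realization. If $z_v=n_v^2/2$, the block between $A_{v,0}$ and $B_{v,0}$ contributes $n_v^2\log2$ to Eq. (1).

*7. Proof of (iii).* Given an integer solution, share $z_v$ as evenly as possible among the nodes of each $A_{v,i}$ and each $B_{v,i}$. Use the same shares in all the blocks at a group.

At $C_{\mu,\sigma,d}$, take the variables with $r_{\mu v}=1$ in turn and deal their units cyclically to the nodes. Do the same for the variables with $r_{\mu v}=-1$, starting from the same node. Each variable is shared as evenly as possible, and each node receives the same total from the two signs.

Each block now has prescribed row and column sums with the same total, which is at most the size of the block. The column sums differ by at most one. A 0–1 matrix with these sums exists: fill the rows in turn, using cyclically consecutive columns, and then permute the columns. Flipping according to these matrices preserves every multidegree.

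If $z_v=n_v^2/2$, then $n_v$ is even, and all the sums in the block between $A_{v,0}$ and $B_{v,0}$ equal $n_v/2$. Divide this block into $2\times2$ squares and flip either diagonal of each square. This gives $2^{n_v^2/4}$ realizations. ∎

### C. Amplifying a single binary choice

Take a family of nonempty subsets $D$ of a finite ground set. Introduce variables $t$, $t'$ and $z_D$, all with $n_v=1$, and impose

$$
t'=t,\qquad\sum_{D\ni\omega}z_D=t\quad\text{for each element }\omega.
$$

For each level $j=1,\dots,R$, introduce four variables with $n_v=2^j$. Require each variable of level 1 to equal $t+t'$, and each variable of level $j>1$ to equal the sum of the four variables of level $j-1$. At every level this forces

$$
z_v=t\,n_v^2/2. \tag{16}
$$

If $L$ is the size of the set system, Lemma 2 needs $O(2^R+L)$ nodes. If $t=0$, all the variables vanish. An integer solution with $t=1$ exists exactly when some subfamily partitions the ground set.

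*Proof of Theorem 3.* Deciding whether such a subfamily exists is the NP-complete problem Exact Cover [21]. Choose $R\geq1$ with $L\le2^R\le2L$, and take the smallest $N$ allowed in Lemma 2, so that $N=O(2^R)$. If there is no exact cover, then $N\Sigma=0$. If there is one, Eq. (16) and part (iii) give $N\Sigma\ge4^{R-1}\log2\ge a'N^2$. ∎

*Proof of Theorem 2(a).* Take the three two-element subsets of a three-element set. There is no exact cover, so $Z_M=1$. However, $t=1$ and $z_D=\frac12$ give a real solution, so $S\ge4^R\log2$. Choose the largest $R$ for which the bound in Lemma 2 is at most $N/2$, and put the remaining nodes in the extra group. Then $2^R$ is at least a constant multiple of $N$. ∎

For $M=2$ this multiplex has no overlapping links. Fixing its multidegrees is therefore the same as fixing the degree sequences of the two layers and setting the global overlap to zero. Without this last constraint the layers are independent, and the gap is $O(N\log^2N)$ by Ref. [10]. A single constraint on the overlap can thus raise the gap to order $N^2$.

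### D. Finite Lagrange multipliers

In the example above, some colours have probability zero on some pairs, so some multipliers are infinite. We remove this degeneracy by adding $O(\log N)$ new nodes. Constants in this subsection may depend on $\nu=2^M$.

*1. An integer potential for the old nodes.* The example has $O(\log N)$ groups, and its potential is constant on each group. Record which colours are optimal within each group and between any two groups, and the order of the coordinates in each group. These conditions are homogeneous linear equalities and strict inequalities in $O(\log N)$ unknowns, with integer coefficient vectors of bounded norm.

Replace each condition "$>0$" by "$\ge1$". Cramer's rule and Hadamard's inequality then give, after clearing denominators, an integer solution with entries of size $N^{O(1)}$. Multiply it by $6\nu$. Choose $J=O(\log N)$ so that $2^J$ exceeds every difference of its coordinates.

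*2. The new nodes.* Let $\mathbf e_c$ be the unit vector of colour $c$. We add groups of $\nu$ nodes each, named after their potentials. There are three groups with potential $0$. For each $s=1,2,4,\dots,2^J$ there is one group for each of the vectors

$$
\pm s\mathbf e_c\quad(\text{all }c),\qquad\pm s(\mathbf e_0-\mathbf e_1).
$$

We shrink the extra row group to keep the total number of nodes equal to $N$.

Split the pairs between any two new groups into $\nu$ perfect matchings. Give each matching one colour, so that exactly the optimal colours appear. We make one exception: between the group $\mathbf e_0$ and one zero group, one matching receives colour 1. Pairs of old nodes keep their colours, and all remaining pairs receive an optimal colour. The total deficit is then $\nu$.

*3. The entropies.* Differences of two coordinates at an old node are nonzero multiples of $6\nu$. At a new node they are zero or, up to sign, powers of two. Two such numbers differ by at least $2\nu$. So a pair of an old and a new node has a unique optimal colour, and any other colour has deficit at least $2\nu$. Between old nodes, any positive deficit is at least $6\nu$.

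Since the total deficit is $\nu$, every realization uses optimal colours on all the pairs that contain an old node. The pairs between old and new nodes are thus fixed. The old nodes then have their original multidegrees among themselves, so their pairs are fixed by Lemma 2(i). Only pairs of new nodes can vary, and $N\Sigma=O(\log^2N)$. The fractional realization of the old part is still available, so $S\ge aN^2$.

*4. The sequence is an interior point.* The expected multidegree sequences form a polytope in $\mathbb R^{(\nu-1)N}$. Suppose that our sequence maximizes a linear functional on it. Regard this functional as a potential $\chi$ with $\chi_i^0=0$. Every fractional realization then uses only $\chi$-optimal colours. We show that each $\chi_i$ is a constant vector, so that the functional is zero. We work modulo constant vectors.

Averaging the colours between two new groups preserves the multidegrees. Hence all the colours used between these groups tie under $\chi$, on every pair between them.

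Opposite groups use all the colours. So $\chi$ is constant on each new group and takes opposite values on opposite groups. In particular it vanishes on the three zero groups. Writing $\mathbf b=s(\mathbf e_0-\mathbf e_1)$, we deduce in turn:

- The groups $-s\mathbf e_c$ and $0$ use all colours but $c$. Hence $\chi_{s\mathbf e_c}=\theta_{s,c}\mathbf e_c$ for some number $\theta_{s,c}$.
- The groups $s\mathbf e_c$ and $s\mathbf e_{c'}$ use $c$ and $c'$. Hence $\theta_{s,c}=\theta_s$ does not depend on $c$.
- The groups $\mathbf b$ and $-s\mathbf e_0$ use all colours but 1. Hence $\chi_{\mathbf b}=\theta_s\mathbf e_0-\theta'\mathbf e_1$ for some $\theta'$.
- The groups $-\mathbf b$ and $-s\mathbf e_1$ use all colours but 0. Comparing colours 1 and 2 gives $\theta'=\theta_s$.
- For $s<2^J$, the groups $\mathbf b$ and $2s\mathbf e_1$ use 0 and 1. Hence $\theta_{2s}=2\theta_s$.

The exceptional matching makes colours 0 and 1 tie between $\mathbf e_0$ and a zero group, so $\theta_1=0$. Therefore $\chi$ vanishes on all the new nodes. Each old node is joined to the group $2^J\mathbf e_c$ in colour $c$, for every $c$. All the coordinates of its vector $\chi_i$ are thus maximal, and hence equal.

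The sequence therefore lies in the interior of the polytope. At an interior point the multipliers of a finite exponential family are finite, and its covariance matrix is nonsingular. This proves Theorem 2(b). ∎

## V. Conclusions

We have shown that the Poisson expression of Ref. [1] for the entropy gap does not require sparsity or a structural cutoff. It holds with error $O(q(\Delta+\log N))$ whenever no set of $\Delta$ nodes carries more than a small fraction of the multilinks of one type.

Some hypothesis of this kind is necessary. With two correlated layers the canonical entropy can be of order $N^2$ while the microcanonical ensemble contains a single multiplex. Moreover, the Gibbs entropy is in general hard to approximate even on this scale.

Several questions remain open. The sequences of Sec. IV are highly structured, and we have not optimized the constants $a$ and $a'$. We do not claim that all the eigenvalues of $Q$ diverge in these examples, so the covariance formula may survive under that stronger assumption. It would also be useful to find the correction of order $N$ to the Poisson formula for dense heterogeneous multiplexes.
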